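# Adding arbitrarily many handles to half-plane layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazet added one handle to each member of a two-parameter family of toroidal half-plane layers. We show that every layer of that family accepts any finite number of handles, and also infinitely many, in prescribed patterns. No vertical plane of symmetry and no closeness to a degenerate limit is assumed. The proof rests on a description of the period map at the boundary of its domain and on an inequality of Earnshaw type for its derivative.

## 1. Results

Identify $\mathbb R^2$ with $\mathbb C$, with coordinate $z=x+iy$. Fix $\tau=s+ih$, where $0\le s\le1$ and $h>0$, and let $\Omega=\{0<y<h\}$. The points $k$ and $k+\tau$ ($k\in\mathbb Z$) divide $\partial\Omega$ into unit *edges*. We call these points *pits* if $k$ is even and *peaks* if $k$ is odd. Let $P$ be the set of peaks. Let $\beta$ be the function on $\partial\Omega$ that is affine on each edge, $0$ at the pits and $1$ at the peaks.

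If $|1-\tau|>1$, the maximal surface equation
$$\operatorname{div}(\nabla v/w)=0,\qquad w=\sqrt{1-|\nabla v|^2}>0,\tag{1}$$
has a solution with boundary values $\beta$. It is the height function of a toroidal half-plane layer $M_\emptyset$ [K, M1]. We regard this layer as a genus zero minimal surface in $\mathbb C\times\mathbb R/2\mathbb Z$.

### Previous results

* Mazet [M1] added **one** handle whenever
$$|2-\tau|>2.\tag{2}$$
This is his condition $(x_0+1)^2+y_0^2>4$, up to congruence of layers. It implies $|1-\tau|>1$. The period vanishes by a central symmetry.
* Mazet and Traizet [MT] added finitely or infinitely many handles in the **one-parameter** case $s=0$, $h<2$. There a reflection leaves one real period per handle. They note that they can solve the period problem only for $h<2$, and that they do not know how to compute derivatives of the periods.
* Hauswirth, Morabito and Rodríguez [HMR] constructed two **one-parameter** families with two limit ends for each finite genus. They glue a Costa–Hoffman–Meeks surface between halves of layers that are close to the catenoidal degeneration.

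### What is new

We obtain every genus, including infinite genus, for the **whole two-parameter family** (2). Put
$$A=\{q\in\Omega:\operatorname{dist}(q,P)>1\}.$$
A handle corresponds to a singular point $q\in A$ at which $v=0$. Call $I\subset\mathbb Z$ *$m$-separated* if distinct elements differ by at least $m$.

**Theorem 1.** *Assume (2). There are a compact set $K\subset A$ and an integer $m\geq 1$, with $m=1$ if $|\tau|<2$, such that the following holds. For every $m$-separated set $I\subset\mathbb Z$, finite or infinite, there is a set $Q=\{q_j\}_{j\in I}$ of distinct points $q_j\in K+2j$ that defines, as in Section 4, a connected properly embedded minimal surface $M_Q\subset\mathbb C\times\mathbb R/2\mathbb Z$. Moreover:*

1. *$M_Q$ has genus $\#I$, infinitely many parallel Scherk ends, and two limit ends.*
2. *Far from its handles, $M_Q$ is asymptotic to the given layer. Precisely, if $k_n\in\mathbb Z$ and $\operatorname{dist}(k_n,I)\to\infty$, then the parametrizations $X_Q(\cdot+2k_n)$ converge to $X_\emptyset$, up to horizontal translations, smoothly on compact subsets of $\Omega$.*
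3. *If $I$ is periodic, $M_Q$ can be chosen to lift to a doubly periodic surface.*

The case $\#I=1$ recovers the main theorem of [M1]. The case $s=0$, $h<2$ recovers the existence of the handle patterns of [MT]. We make no claim about layers that violate (2), and for $|\tau|\ge2$ our $m$ is not explicit.

For $|\tau|\ge2$ the proof uses a second new result.

**Theorem 2.** *Let $F(q)\in\mathbb R^2$ be the period of a single handle at $q\in A$. Then $F$ is of class $C^1$, its derivative $DF$ is symmetric, and $\operatorname{tr}DF>0$.*

The period is the Born–Infeld force on a point charge (compare [G]), so Theorem 2 is a nonlinear analogue of Earnshaw's theorem.

We take from [M1, MT] the use of singular maximal graphs, and from [MT] the idea of a topological argument on a product of cells. Our embeddedness proof is a form of Krust's argument, related to the Hessian one equation (see [GMM]). The complexified second variation in Section 6 is in the spirit of [Mi].

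Throughout, (2) is assumed, and $c,C$ denote positive constants independent of $n$.

## 2. The Dirichlet problem

For a solution $v$ of (1), define $u$ locally by $\nabla u=i\nabla v/w$. Besides the maximum and comparison principles, we use three known facts, all collected in [MT, §2].

**(A)** (Bartnik–Simon, Klyachin–Miklyukov.) Let $D$ be a bounded convex domain and $S\subset D$ a finite set. Data $b$ on $\partial D\cup S$ with $|b(z)-b(z')|<|z-z'|$ for $z\neq z'$ extend continuously to a solution of (1) on $D\setminus S$.

**(B)** ([M2].) Let solutions $v_n$ converge locally uniformly to $v$ on an open set $D$. Suppose $z_n\to z\in D$ and $\nabla v_n(z_n)\to\xi$. If $|\xi|<1$, the convergence is smooth near $z$, and $v$ solves (1) there. If $|\xi|=1$, then $v$ has slope $1$ along the component of $(z+\mathbb R\xi)\cap D$ that contains $z$.

**(C)** (Jenkins–Serrin, Mazet.) If $v$ has slope $\pm1$ along an open segment of the oriented boundary, then $u\to\mp\infty$ there.

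A *configuration* is a set $Q\subset K+2\mathbb Z$, for some compact $K\subset A$, whose mutual distances have a positive lower bound. Its points are called *handles*. We seek a solution $v_Q$ of (1) on $\Omega\setminus Q$ with $0\le v_Q\le1$, equal to $\beta$ on $\partial\Omega$ and to $0$ on $Q$. Such a function is $1$-Lipschitz.

By a *convergent sequence* we mean configurations $Q_n$ with a common lower bound on mutual distances, converging locally to a set $Q_\infty\subset\overline A$, with solutions $v_n$ converging locally uniformly on $\overline\Omega$ to a function $v$. Any sequence with such a common lower bound has a convergent subsequence.

The *zeros* of the limit are the pits and the points of $Q_\infty$. A *light segment* is a segment of length $1$ from a zero to a peak. Since $|1-\tau|>1$, a light segment is an edge or starts at a point of $Q_\infty\cap\partial A\cap\Omega$.

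**Lemma 3.** *For a convergent sequence:*

1. *The convergence is smooth in $\Omega$ away from $Q_\infty$ and the light segments.*
2. *If $z_n\in\Omega$ tends to an interior point of a light segment, then $|\nabla v_n(z_n)|\to1$.*
3. *We have $0<v<1$ except at the zeros and peaks.*

*Proof.* Apply (B) in $\Omega\setminus Q_\infty$. A line of slope $1$ has length at most $1$. It cannot end inside an edge, because a $1$-Lipschitz function cannot have slope $1$ along a broken line. Hence it joins a zero to a peak. This proves 1.

Statement 2 follows from (B) for segments in $\Omega$. Near an interior point of the edge $[0,1]$, the inequalities $1-|z-1|\le v_n\le|z|$ give $v_n=x+O(y^2)$. Rescale about $z_n$ by $1/\operatorname{Im}z_n$. The limit is $x$ plus a constant, so (B) applies again.

Statement 3 follows from the strong maximum principle, since $0<v<1$ inside light segments. ∎

**Lemma 4.** *The solution $v_Q$ exists and is unique. If configurations $Q_n$ with a common lower bound on mutual distances converge locally to a configuration $Q$, then $v_{Q_n}\to v_Q$ smoothly on compact subsets of $\Omega\setminus Q$.*

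*Proof.* The function $b=(1-\operatorname{dist}(\cdot,P))_+$ is $1$-Lipschitz, equals $\beta$ on $\partial\Omega$, and vanishes on $Q$. Apply (A) on rectangles exhausting $\Omega$, with data $(1-1/n)b$. By the proof of Lemma 3(1), a subsequence converges to a solution.

Suppose the difference of two solutions has positive supremum. Translate a maximizing sequence by even integers into a bounded set, and pass to the limit. We obtain two solutions for one configuration whose difference has a positive interior maximum. This is impossible. Continuity now follows from uniqueness and Lemma 3. ∎

## 3. Flat coordinates

Give $\Omega\setminus Q$ the conformal structure of the metric $|dz|^2-dv^2$. Its harmonic functions are the solutions of $\operatorname{div}(T\nabla f)=0$, where
$$T=w\,\mathrm{Id}+\nabla v\otimes\nabla v/w .$$
The functions $x,y,v$ are harmonic, and $u$ is conjugate to $v$. Let $z^*=x^*+iy^*$, where $x^*,y^*$ are the conjugates of $x,y$. Thus $dz^*(\xi)=T(-i\xi)$. The *period* of a handle $q$ is
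$$F_q(Q)=\oint dz^*=\oint Tn\,ds ,$$
taken over a small positively oriented circle about $q$, with outer normal $n$. By Lemma 4 it depends continuously on $Q$.

Where $\nabla v\ne0$, the function $\zeta=v+iu$ is a conformal coordinate. Write $w=\tanh\ell$ and $\nabla v=e^{i\alpha}/\cosh\ell$. Then
$$z_v=z^*_u=e^{i\alpha}\cosh\ell,\qquad z_u=-z_v^*=ie^{i\alpha}\sinh\ell,\qquad 2z_\zeta=e^{\ell+i\alpha}.\tag{3}$$
In particular $\ell+i\alpha$ is holomorphic.

The gradient lines of $v$, which we call *flow lines*, are the level curves of $u$. We parametrize them by $v$. By (C), they do not run into open edges.

### Charts at zeros and peaks

Consider a convergent sequence, possibly constant, and a zero $o$ of its limit. Let $B$ be the intersection of $\overline\Omega$ with a closed disc about $o$ of radius at most $1/2$. Choose it so small that it contains no other zero and meets only light segments issuing from $o$. Choose $r>0$ with $v\ge2r$ on the circular part of $\partial B$. For large $n$, the set $B$ contains exactly one zero of $v_n$, unless $o$ is a pit and a handle tends to it. In that case it contains two.

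For $t\le r$, each component of $B\cap\{v_n<t\}$ contains a zero, by the minimum principle. Different descending sectors of a critical point at level $t<r$ lie in different components. Otherwise a Jordan curve in $B\cap\{v_n\le t\}$ would enclose an ascending sector, contrary to the maximum principle.

Hence, if $B$ contains one zero, there is no critical point below level $r$. If it contains two, there is at most one, and it is a simple saddle joining the two components. Indeed, above its level the two components have merged, and a second saddle at the same level would again produce such a Jordan curve.

By the maximum principle, each small level set about a handle is a single closed curve. About a pit it is a single arc joining the two adjacent edges, along which $u$ covers $\mathbb R$ by (C). The flow lines therefore give the following conformal charts.

* For a handle $q_n\to o\in\Omega$: a cylinder $(0,r)\times\mathbb R/\Lambda_n\mathbb Z$, with $\Lambda_n>0$.
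* For a pit not approached by a handle: a strip $(0,r)\times\mathbb R$. The same holds at each peak, with $1-v_n$ in place of $v_n$. In particular, flow lines that enter a fixed small neighbourhood of a peak end at that peak.
* For a handle $q_n$ tending to a pit: a cylinder $(0,r)\times\mathbb R/\Lambda_n\mathbb Z$ with the slit $[t_n,r)\times\{0\}$ removed. Here $t_n$ is the level of the saddle, and $t_n=r$ if there is no saddle.

In each chart $z$ is harmonic, bounded, and constant on $v=0$, so it extends by odd reflection. On $v=0$ we have $\ell=0$ and $z_v=e^{i\theta(u)}$. By Hopf's lemma, $\theta'=\ell_v>0$. At a pit, the total increase of $\theta$ is at most $\pi$. At a handle it is $2\pi$, the turning of the normal to a simple closed curve, and
$$F_{q_n}=\int_0^{\Lambda_n}z_v(0,u)\,du.\tag{4}$$

**Lemma 5.** *Let $o_n\to o$ be zeros of $v_n$. Suppose that a family of flow lines from $o_n$, labelled by $|u|\le 1$, reaches level $r$, and that $\theta_n(1)-\theta_n(-1)\to0$. Then for large $n$ the line $u=0$ stays within distance $2$ of $o$ and ends at a peak at distance $1$ from $o$.*

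*Proof.* We may pass to subsequences. The reflected harmonic maps $z_n$ converge. The limit of $2\partial_\zeta z_n$ is a constant $e^{i\theta}$ on $v=0$, and hence everywhere. By (3), $z_n(v,u)\to o+ve^{i\theta}$. The limit function thus has slope $1$ in this direction, so $p=o+e^{i\theta}$ is a peak by Lemma 3.

Let $S$ be a compact subsegment of $(o,p)$ that starts at level $r/2$ and reaches into the chart at $p$. By Lemma 3(2), $|\nabla v_n|\ge1/2$ on a fixed neighbourhood of $S$ in $\Omega$. Flow lines close to $S$ can therefore be continued by a fixed amount of $v$, and they remain bounded. By unique continuation, the extended maps still converge to $o+ve^{i\theta}$. We repeat this finitely many times, shrinking the $u$-interval each time. The line $u=0$ then enters the chart at $p$ and ends at $p$. ∎

## 4. Balanced configurations give embedded surfaces

Call $Q$ *balanced* if all its periods vanish. Then $X_Q=(z^*,v_Q)$ is a single-valued conformal minimal immersion of $\Omega\setminus Q$.

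**Proposition 6.** *If $Q$ is balanced, then $X_Q$ extends by reflection in the planes at heights $0$ and $1$ to a connected properly embedded minimal surface $M_Q\subset\mathbb C\times\mathbb R/2\mathbb Z$. It has genus $\#Q$, infinitely many parallel Scherk ends, and two limit ends.*

*Proof.* Add to $\Omega\setminus Q$ the curves $v=0$ and $v=1$ of the charts at the handles, pits and peaks. Call the result $\Sigma$. By (3), $X_Q$ extends across these curves, as an immersion, by reflection in horizontal planes.

*Ends and genus.* At a pit $o$, the function $\theta$ is monotone and bounded. By Lemma 5, the flow lines with $|u|$ large end at the two adjacent peaks. So each open edge $(o,p)$ has a neighbourhood in $\Omega$ parametrized by a half-strip $0<v<1$, $\pm u>u_0$. The bounded harmonic function $z-o-v(p-o)$ vanishes on both sides of this half-strip, so it decays exponentially. By (3),
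$$z^*=u(p-o)+\text{const}+O(e^{-\pi|u|}).$$
After reflection this is a Scherk end, and all these ends are parallel.

Thus $\Sigma$ is a closed strip from which $\#Q$ open discs, and one boundary point for each edge, have been removed. Its double has genus $\#Q$, one annular end for each edge, and two limit ends.

*Embeddedness.* Put $\mu=iz^*$. Then
$$d\mu(\xi)\cdot\xi=T(i\xi)\cdot(i\xi)\ge w|\xi|^2.$$
Integrate along segments that miss $Q$. By continuity we obtain
$$(\mu(\sigma)-\mu(\sigma'))\cdot(z(\sigma)-z(\sigma'))\ge0\qquad\text{for all }\sigma,\sigma'\in\Sigma.\tag{5}$$
In the interior of $\Sigma$, the map $\mu$ is a local diffeomorphism. If it took the same value at two interior points, a small displacement of one of them would violate (5). So $X_Q$ is injective in the interior, where $0<v<1$.

Two sheets of the doubled surface can therefore meet only in a reflection plane. Two minimal sheets that meet have a curve in common. Along that curve both are orthogonal to the plane, so they coincide locally, by uniqueness in Björling's problem. This contradicts interior injectivity.

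*Properness.* Over a bounded part of $\overline\Omega$, the surface $\Sigma$ consists of a compact set and finitely many half-strips as above. So $X_Q$ is proper there.

Suppose that $x(\sigma_n)\to+\infty$ while $\mu(\sigma_n)$ stays bounded. Divide (5) by $x(\sigma_n)$ and pass to the limit. This shows that $\operatorname{Re}\mu$ is bounded above on $\Omega\setminus Q$. But on a horizontal line missing $Q$ we have $\partial_x\operatorname{Re}\mu\ge w$. By Lemma 4, applied to even translates of $Q$, the function $w$ is bounded below on that line outside a fixed small neighbourhood of $Q$. Hence $\operatorname{Re}\mu\to+\infty$ along the line, a contradiction. The case $x\to-\infty$ is the same. ∎

## 5. The period near the boundary of $A$

Consider a convergent sequence with handles $q_n\to q\in\partial A$. Write $F_n=F_{q_n}(Q_n)$. Let $P_q$ be the set of peaks at distance $1$ from $q$. It has one or two elements.

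**Lemma 7.** *Apart from a set of bounded $u$-length, the flow lines from $q_n$ form a bounded number of rectangles $(0,1)\times J$. In each rectangle, $z$ is uniformly bounded and all lines end at the same peak of $P_q$. If $L_n(p)$ is the total $u$-length of the rectangles ending at $p$, then*
$$F_n=\sum_{p\in P_q}L_n(p)(p-q_n)+O(1),\qquad \Lambda_n=\sum_{p\in P_q}L_n(p)+O(1),\tag{6}$$
$$L_n(p)\le C+C\,\bigl|\log(|p-q_n|-1)\bigr|.\tag{7}$$

*Proof.* Divide $(0,\Lambda_n)$ into unit intervals and a remainder. Discard the pieces within distance $2$ of the ends. Also discard each unit interval for which $\theta_n$ increases by more than $\varepsilon$ on the concentric interval of length $3$. Since the total increase is $2\pi$, only boundedly many pieces are discarded.

By Lemma 5, if $\varepsilon$ is fixed small enough and $n$ is large, every remaining line stays within distance $2$ of $q$ and ends in $P_q$. Its endpoint is locally constant in $u$. This gives the rectangles.

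On a rectangle ending at $p$, the bounded harmonic function $z-q_n-v(p-q_n)$ vanishes for $v=0$ and $v=1$. Since also $|z_v(0,u)|=1$, we get
$$|z_v(0,u)-(p-q_n)|\le Ce^{-\pi\operatorname{dist}(u,\partial J)}.$$
Together with (4), this gives (6). At the midpoint of $J$ it gives $|p-q_n|-1\le Ce^{-\pi|J|/2}$, which implies (7). ∎

**Proposition 8.**

(a) *If $q\in\Omega$, then $\Lambda_n\to\infty$, and every limit point of $F_n/\Lambda_n$ lies in the convex hull of $\{p-q:p\in P_q\}$.*

(b) *If $q$ is a pit on the lower (respectively upper) boundary line, then for large $n$ the vector $F_n$ is not a nonpositive multiple of $i$ (respectively $-i$).*

*Proof of (a).* On the cylinder, $\ell$ is positive and harmonic, vanishes on $v=0$, and satisfies $\int\ell_v\,du=\int\alpha_u\,du=2\pi$. Its mean on $v=r/2$ is therefore $\pi r/\Lambda_n$.

If $\Lambda_n$ were bounded along a subsequence, Harnack's inequality would bound $\ell$, and hence $w$, from below on this level curve. But the curve crosses a light segment from $q$, contradicting Lemma 3(2). So $\Lambda_n\to\infty$, and the rest follows from (6).

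*Proof of (b).* Using even translations and the symmetry $z\mapsto\tau-z$, we may assume $q=0$. Then $P_q=\{\pm1\}$. Write $q_n=x_n+id$, with $d=d_n\to0$. Since $q_n\in A$, we have $|x_n|\le d^2$. It suffices to assume $\operatorname{Re}F_n=0$ and to prove that $\operatorname{Im}F_n>0$ for large $n$.

*Step 1: $\Lambda_n=O(\log(1/d))$.* One of the two peaks satisfies $|p-q_n|^2\ge1+d^2$, and (7) gives the required bound for its $L_n(p)$. The real part of (6) then gives the same bound for the other peak.

*Step 2: $t_n\ge cd$.* Let $\tilde v$ be a subsequential limit of the rescaled functions $z\mapsto v_n(d\cdot z)/d$. Since $v_n\ge1-|z\mp1|$, we have $\tilde v\ge|x|$.

Suppose $\tilde v(i/2)=0$. No line of slope $1$ passes through this minimum point. By (B) and the strong maximum principle, $\tilde v$ vanishes near it, contradicting $\tilde v\ge|x|$. Thus $\tilde v>0$ on the whole line $y=1/2$.

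On $B\cap\{y=d/2\}$ we also have $v_n\ge|x|-d^2/4$. Together these facts give $v_n\ge cd$ on this segment. The segment separates $0$ from $q_n$ in $B$, so $t_n\ge cd$.

*Step 3: a definite amount of flow from $q_n$ reaches a definite height.* Choose $z_0\in B\cap\Omega$ with $v(z_0)=r/2$ and $\nabla v(z_0)\ne0$. The convergence is smooth near $z_0$, and at most two flow lines at level $r/2$ are attached to the saddle. So there are a fixed $\kappa>0$ and a rectangle $(0,r)\times(-\kappa,\kappa)$ of flow lines of $v_n$, suitably labelled, with $y\ge c$ on $v=r/2$. All these lines start at the same zero, either $0$ or $q_n$.

Suppose they start at $0$. The function $y$ is nonnegative and harmonic on the rectangle. Comparison with a fixed harmonic function gives $y(t,0)\ge c_1t$ for $t\le r/4$, with $c_1>0$ independent of $n$. Odd reflection gives $|z(t,0)|\le t+Ct^3$. Since $v_n(z)\le|z-q_n|$, taking $t=d/c_1$ yields
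$$0\le|z(t,0)-q_n|^2-t^2\le-2d^2+d^2+O(d^3).$$
This is false for large $n$. So the lines start at $q_n$.

*Step 4: conclusion.* Let $\omega$ be the bounded harmonic function on the slit cylinder that equals $1$ on $v=0$ and $0$ on the rest of the boundary. Its Dirichlet energy $\mathcal D$ is at most that of
$$\Bigl(1-\frac{v}{\min(r,t_n+|u|)}\Bigr)_+,$$
where $|u|$ is the distance to $0$ in $\mathbb R/\Lambda_n\mathbb Z$. By Steps 1 and 2,
$$\mathcal D\le2\Lambda_n/r+4\log(1+r/t_n)=O(\log(1/d)).$$

The harmonic function $Y=y-d\cdot\omega$ vanishes on $v=0$ and is nonnegative by the maximum principle. So $Y_v(0,u)\ge0$ for all $u$. On the rectangle of Step 3, the comparison used there gives $Y_v(0,u)\ge c$ on an interval of length $\kappa$. Since $\int\omega_v(0,u)\,du=-\mathcal D$, formula (4) gives
$$\operatorname{Im}F_n\ge c\kappa-d\cdot\mathcal D>0$$
for large $n$. ∎

## 6. Proof of Theorem 2

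Fix $q\in A$ and let $v=v_{\{q\}}$. Put $E=\nabla v/w$ and $W=1/w$. The linearization of (1) is
$$\mathcal Lf=\operatorname{div}(a\nabla f),\qquad a=T/w^2\ge\mathrm{Id},\qquad\det a=w^{-4}.$$
Write $\langle f,g\rangle=\int a\nabla f\cdot\nabla\bar g$. The functions $\psi_\xi=\xi\cdot\nabla v$ satisfy $a\nabla\psi_\xi=\partial_\xi E$, so $\mathcal L\psi_\xi=0$. From $\nabla v=E/W$, $W^2=1+|E|^2$ and $\operatorname{div}E=0$ we get
$$a(v_x\nabla v_y-v_y\nabla v_x)=(W_y,-W_x).\tag{8}$$

Let $\mathcal H$ be the space of smooth functions on $\Omega\setminus\{q\}$ that have finite energy $\langle f,f\rangle$ and tend to $0$ at $q$, at $\partial\Omega$ and at infinity. The truncations $\operatorname{sgn}(f)(|f|-\delta)_+$ show that compactly supported functions are dense in $\mathcal H$. Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $q$.

### Differentiating the solution

Let $q_n,q_n'\to q$, with $\varepsilon_n=|q_n'-q_n|>0$ and $(q_n'-q_n)/\varepsilon_n\to\xi$. Let $v_n,v_n'$ be the corresponding solutions, and set
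$$f_n=\frac{v_n'-v_n}{\varepsilon_n},\qquad g_n(z)=\frac{v_n'(q_n'+z)-v_n(q_n+z)}{\varepsilon_n}.$$
By Lemma 4, each $f_n$ tends to $0$ at infinity. The comparison principle gives $|f_n|\le1$, and hence $|g_n|\le2$. By interior estimates, along a subsequence $f_n\to f$ and $g_n(\cdot-q)\to f+\psi_\xi$ smoothly away from $q$, with $\mathcal Lf=0$.

We claim that $k=f+\chi\psi_\xi$ belongs to $\mathcal H$.

The function $f_n$ solves an equation $\operatorname{div}(a_n\nabla f_n)=0$, where $a_n\ge\mathrm{Id}$ is symmetric and $a_n\to a$ locally. Test this equation with $(1-\chi)^2$ times a truncation of $f_n$. This gives
$$\int(1-\chi)^2a_n\nabla f_n\cdot\nabla f_n\le4\int f_n^2\,a_n\nabla\chi\cdot\nabla\chi\le C.$$
The same argument applies to $g_n$ near $0$, where $g_n$ vanishes. By Fatou's lemma, $k$ has finite energy.

We have $f_n=0$ on $\partial\Omega$. The Courant–Lebesgue lemma on half-circles and the maximum principle give $|f_n|\le C|\log\delta|^{-1/2}$ within a small distance $\delta$ of $\partial\Omega$. So $f\to0$ at $\partial\Omega$. Finite energy provides cross-sections of the strip, tending to $\pm\infty$, on which $\sup|f|\to0$. By the maximum principle, $f\to0$ at infinity.

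It remains to treat the point $q$. Since $\ell_v>0$ near $v=0$, formula (3) gives
$$|z-q|<v\cosh\ell=v/|\nabla v|.$$
Hence $v-(z-q)\cdot\nabla v>0$ on a small circle $|z-q|=\rho$. Consider the solutions $v_n^\lambda(z)=\lambda^{-1}v_n(q_n+\lambda z)$. For $\lambda$ near $1$, they satisfy $\partial_\lambda v_n^\lambda\le-c$ on $|z|=\rho$. Therefore
$$v_n^{1+C\varepsilon_n}\le v_n'(q_n'+\cdot)\le v_n^{1-C\varepsilon_n}$$
on that circle, and by comparison inside it. Since $|\partial_\lambda v_n^\lambda|\le C|z|$, we get $|g_n(z)|\le C|z|$. This proves the claim.

By the maximum principle, $k=k_\xi$ is the only solution in $\mathcal H$ of
$$\mathcal Lk=j_\xi:=\mathcal L(\chi\psi_\xi).$$
Note that $j_\xi$ has compact support in $\Omega\setminus\{q\}$. Thus $k_\xi$ and $f=f_\xi$ do not depend on the sequences, and they extend linearly in $\xi$. Since $F$ is an integral over a fixed circle, $F$ is strictly differentiable at every point. Hence it is $C^1$.

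### The derivative of the period

Differentiate $Tn=wn+(E\cdot n)\nabla v$ and take the scalar product with $\eta\in\mathbb R^2$. The result is
$$(\psi_\eta a\nabla f-fa\nabla\psi_\eta)\cdot n+\bigl(\partial_\eta(fE)-\eta\operatorname{div}(fE)\bigr)\cdot n.$$
The second vector field is a rotated gradient, so it has no flux through a closed curve. Take the circle in the region where $\chi=1$. Green's formula outside it gives
$$\eta\cdot DF\,\xi=\int f_\xi j_\eta=-\langle k_\xi,k_\eta\rangle-\int\chi\psi_\xi j_\eta.$$
Integration by parts gives
$$-\int\chi\psi_\xi j_\eta=\int\psi_\xi\psi_\eta\,a\nabla\chi\cdot\nabla\chi+\frac12\int\nabla(\chi^2)\cdot a(\psi_\eta\nabla\psi_\xi-\psi_\xi\nabla\psi_\eta).$$
The last integral vanishes by (8). Therefore
$$\eta\cdot DF\,\xi=\int\psi_\xi\psi_\eta\,a\nabla\chi\cdot\nabla\chi-\langle k_\xi,k_\eta\rangle,$$
and $DF$ is symmetric. For real $b\in C_c^\infty(\Omega\setminus\{q\})$, it follows that
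$$\int\psi_\xi^2\,a\nabla\chi\cdot\nabla\chi+2\langle\chi\psi_\xi,b\rangle+\langle b,b\rangle=\xi\cdot DF\,\xi+\langle k_\xi+b,k_\xi+b\rangle.\tag{9}$$

### Positivity of the trace

Put $\psi=v_x+iv_y$ and $k=k_{(1,0)}+ik_{(0,1)}$. Write $|\nabla f|_a^2=a\nabla f\cdot\nabla\bar f$. Let $\Omega'$ be $\Omega\setminus\{q\}$ with the critical points of $v$, which are isolated, removed.

Take a complex function $b\in C_c^\infty(\Omega')$ and put $\varphi=\chi+b/\psi$. Adding two copies of (9) gives
$$N(b):=\int|\psi|^2|\nabla\chi|_a^2+2\operatorname{Re}\langle\chi\psi,b\rangle+\langle b,b\rangle=\operatorname{tr}DF+\langle k+b,k+b\rangle.$$
Since $\mathcal L\psi=0$, we have the pointwise identity
$$|\nabla(\varphi\psi)|_a^2=|\psi|^2|\nabla\varphi|_a^2+\operatorname{div}\bigl(|\varphi|^2\operatorname{Re}(\bar\psi a\nabla\psi)\bigr)+2\operatorname{Im}(\bar\varphi\nabla\varphi)\cdot\operatorname{Im}(\bar\psi a\nabla\psi).$$
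Subtract the same identity for $\varphi=\chi$ and integrate. By (8), $\operatorname{Im}(\bar\psi a\nabla\psi)$ is the rotated gradient of $W-1$. An integration by parts therefore gives
$$N(b)=\int(1-w^2)|\nabla\varphi|_a^2+4(W-1)\det D\varphi.$$
Because $\det a=w^{-4}$, we have $2|\det D\varphi|\le w^2|\nabla\varphi|_a^2$. Hence
$$N(b)\ge\int\bigl(1-w^2-2w(1-w)\bigr)|\nabla\varphi|_a^2=\int(1-w)^2|\nabla\varphi|_a^2.$$

The critical points have zero capacity, so we can let $b\to-k$ in energy. This yields
$$\operatorname{tr}DF\ge\int_{\Omega'}(1-w)^2\,\bigl|\nabla(\chi-k/\psi)\bigr|_a^2.$$
At $q$ and at the open edges, $|\psi|\to1$ and $k\to0$. So $\chi-k/\psi$ tends to $1$ at $q$ and to $0$ at the open edges. It is thus nonconstant on the connected set $\Omega'$, and $\operatorname{tr}DF>0$. ∎

## 7. Tangency points

This section is needed only when $|\tau|=2$. In that case the unit circles about the peaks $1$ and $1+\tau$ are tangent at a point of $\Omega$. We call this point and its even translates *tangency points*.

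**Lemma 9.** *If $q_n\in A$ tends to a tangency point $q$, then $DF(q_n)$ has a negative eigenvalue for large $n$.*

*Proof.* We pass to a convergent sequence with $Q_n=\{q_n\}$ and use the rectangles of Lemma 7. Their total length tends to infinity by Proposition 8(a).

Write $P_q=\{p,p'\}$, where $|p-q_n|=1+\delta$, $|p'-q_n|=1+\delta'$ and $\delta\le\delta'$. Put $\alpha_0=\arg(p-q_n)$ and $\xi=ie^{i\alpha_0}$. Since $|p-p'|=2$, the law of cosines gives
$$\arg(q_n-p')=\alpha_0+O(\sqrt{\delta'}).$$

Let $\Psi=\psi_\xi/w=\sin(\alpha-\alpha_0)/\sinh\ell$. Take $b=w\Phi$ in (9), and use $\langle\psi_\xi,\chi b\rangle=0$. If $\nabla\chi$ and $\Phi$ are supported in the flat charts, we obtain
$$\xi\cdot DF\,\xi\le\iint\Bigl(\Psi^2|\nabla\chi|^2+2\nabla\chi\cdot(\Psi\nabla\Phi-\Phi\nabla\Psi)+|\nabla\Phi+\Phi\nabla\log w|^2\Bigr)dv\,du.\tag{10}$$
In this proof, gradients are taken in the coordinates $(v,u)$.

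*Uniform bounds.* On a rectangle $(0,1)\times J$, the positive harmonic function $\ell$ vanishes for $v=0$ and $v=1$. Put $\lambda(u)=\ell(1/2,u)$, and suppose $\operatorname{dist}(u,\partial J)\ge2$. Then $\lambda(u)\le C$, because $z$ is bounded. The boundary Harnack inequality gives
$$\ell+|\nabla\alpha|=\ell+|\nabla\ell|\le C\lambda(u)\quad\text{on }[0,1]\times\{u\}.$$
The integral $\int_0^1e^{i\alpha}\cosh\ell\,dv$ equals $p-q_n$ or $p'-q_n$. So the corresponding $\delta$ or $\delta'$ is $O(\lambda^2)$, and $\alpha$ is within $O(\lambda)$ of the argument of that vector. In both cases
$$|\sin(\alpha-\alpha_0)|\le C\lambda(u).\tag{11}$$
By Harnack's inequality, $\Psi$, $\nabla\Psi$ and $\nabla\log w$ are bounded on these lines for $r/3\le v\le3/4$.

Every other flow line from $q_n$ lies within bounded $u$-distance of one of these lines. Harnack's inequality on the cylinder, with $|\nabla\alpha|\le C\ell$, therefore bounds $\Psi$ on all lines for $r/3\le v\le r/2$.

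*Asymptotics.* The positive function $\ell_1(u)=\int_0^1\ell\sin\pi v\,dv$ satisfies $\ell_1''=\pi^2\ell_1$. So it is monotone on each side of its minimum point $u_*\in\overline J$.

Suppose that the distance from $u_n$ to $\partial J\cup\{u_*\}$ tends to infinity, say with $u_n>u_*$. A subsequence of $\ell(v,u_n+u)/\lambda(u_n)$ converges to a positive harmonic function on the infinite strip that vanishes on its sides. Such a function has the form $(c_+e^{\pi u}+c_-e^{-\pi u})\sin\pi v$, with $c_\pm\ge0$. Monotonicity forces $c_-=0$, so $c_+=1$. Since $\lambda$ is bounded, this also shows that $\lambda(u_n)\to0$.

It follows that $\sin(\alpha-\alpha_0)/\lambda(u_n)$ subconverges, up to sign, to a harmonic conjugate of $e^{\pi u}\sin\pi v$. By (11), that conjugate is $e^{\pi u}\cos\pi v$. The case $u_n<u_*$ is symmetric. In either case, locally smoothly,
$$\Psi\to\pm\cot\pi v,\qquad|\nabla\log w|\to\pi/\sin\pi v.\tag{12}$$

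*A test function.* Fix $\Phi_0\in C_c^\infty(1/4,3/4)$ equal to $1$ near $1/2$. Let $\chi_0$ decrease from $1$ to $0$ on $[\frac12-\varepsilon,\frac12+\varepsilon]$, with $|\chi_0'|\le1/\varepsilon$. Take $\chi=\chi_0(v)$ and $\Phi=\pm\kappa\Phi_0(v)$, with the sign from (12). For the limits (12), the $v$-integral in (10) is at most
$$C\varepsilon-2\pi\kappa+C\kappa^2.$$
Fix $\kappa>0$, and then $\varepsilon>0$, so that this is less than $-\pi\kappa$.

By (12), there is a fixed $R\ge3$ such that, for large $n$, the actual $v$-integral is less than $-\pi\kappa/2$ whenever $\operatorname{dist}(u,\partial J\cup\{u_*\})\ge R$. These values of $u$ form boundedly many intervals, with a constant sign on each. Their total length is $\Lambda_n-O(1)$.

On the other flow lines take $\Phi=0$, and let $\chi$ be a fixed cutoff in $v$ that falls from $1$ to $0$ on $[r/3,r/2]$. Interpolate between the two choices over $u$-intervals of length one. By the uniform bounds, these parts contribute $O(1)$ to (10). Hence
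$$\xi\cdot DF\,\xi\le-\pi\kappa\Lambda_n/2+O(1)\to-\infty.\qquad∎$$

## 8. Proof of Theorem 1

**Lemma 10.** *Let $U\Subset A$ be open. Let $V:\overline U\to\mathbb R^2$ be continuous, with no zero on $\partial U$ and with $\deg(V,U,0)\ne0$. Suppose that $m$ has the following two properties.*

* *The sets $\overline U$ and $\overline U+2j$ are disjoint for $|j|\ge m$.*
* *Whenever $I\ni0$ is $m$-separated, $Q=\{q_j\}_{j\in I}$ with $q_j\in\overline U+2j$, and $q_0\in\partial U$, the vector $F_{q_0}(Q)$ is not a nonpositive multiple of $V(q_0)$.*

*Then every $m$-separated set $I$ carries a balanced configuration with $q_j\in\overline U+2j$. It can be chosen periodic if $I$ is periodic.*

*Proof.* Let $I$ be finite. The linear homotopy from $(F_{q_j})_{j\in I}$ to $(V(q_j-2j))_{j\in I}$ has no zero on the boundary of $\prod_{j\in I}(U+2j)$. So the period map has degree $\deg(V,U,0)^{\#I}\ne0$, and it has a zero.

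If $I$ is periodic, apply the same argument to periodic configurations, with one unknown for each residue class. For general $I$, exhaust $I$ by finite subsets, take a diagonal subsequence, and use Lemma 4. ∎

It suffices to find such $U$, $V$ and $m$. Theorem 1 then holds with $K=\overline U$. Indeed, Proposition 6 gives the surface and statement 1, and Lemma 4 gives statement 2. If $Q+2N=Q$, then $z^*(\cdot+2N)-z^*$ is constant by uniqueness, and nonzero by injectivity of $z^*$. This gives statement 3.

### The shape of $A$

The closed unit discs about the peaks on each boundary line form a chain, tangent at the pits. By (2), discs from different chains can meet only if their centres differ by $\pm\tau$. There are three cases.

* If $|\tau|<2$, then $A$ is the union of the even translates of a Jordan domain $A_0$, and these have disjoint closures. The domain $A_0$ is bounded by four circular arcs, with two corners and with two cusps at the pits $0$ and $\tau$.
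* If $|\tau|=2$, the components of $A$ are still bounded, and the corners become tangency points.
* If $|\tau|>2$, then $A/2\mathbb Z$ is an annulus with two cusps.

For $|\tau|\ne2$, define a continuous, periodic, nowhere zero vector field $V_0$ on $\partial A$ as follows. On the arc centred at a peak $p$, take the outer normal $p-q$. Near a corner, interpolate linearly between $p-q$ and $p'-q$. Near a lower (respectively upper) pit, interpolate linearly between the normal and $i$ (respectively $-i$). Extend $V_0$ continuously and periodically to $\overline A$, keeping it equal to $\pm i$ near the pits.

Proposition 8 and compactness give the following property.

$(*)$ *Among configurations with a given lower bound on mutual distances, $F_q$ is not a nonpositive multiple of $V_0(q)$ once $q$ is close enough to $\partial A$.*

Along the positively oriented boundary, the outer normal of a rounded cusp turns by $+\pi$, whereas $V_0$ turns by $-\pi$. So the degree of $V_0$ is the Euler characteristic minus the number of cusps. It is $-1$ on $A_0$ when $|\tau|<2$, and $-2$ on $A/2\mathbb Z$ when $|\tau|>2$.

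### The case $|\tau|<2$

Configurations with at most one point in each translate of $A_0$ have a common lower bound on mutual distances. By $(*)$, Lemma 10 applies with $m=1$, with $V=V_0$, and with $U$ a slightly shrunken copy of $A_0$.

### Reduction for $|\tau|\ge2$

It is enough to find $U\Subset A$ such that the one-handle period $F$ has no zero on $\partial U$ and has nonzero degree on $U$. Indeed, by Lemma 4, $F_{q_0}(Q)-F(q_0)\to0$ as $m\to\infty$, uniformly over the configurations in Lemma 10. So that lemma applies with $V=F$ and $m$ large.

Let $Z\subset A$ be the zero set of $F$. By Theorem 2, $DF$ never vanishes. So near each of its points, $Z$ is contained in an embedded $C^1$ arc. At a non-isolated point of $Z$, the matrix $DF$ is singular. By Theorem 2, it then has one zero eigenvalue and one positive eigenvalue.

### The case $|\tau|>2$

Work in the annulus $A/2\mathbb Z$. By $(*)$, the set $Z$ is compact there, and the total degree of $F$ is $-2$.

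Since $Z$ lies locally in arcs, each of its components is a point, a compact arc or a $C^1$ circle. A circle fills each local arc that it meets. So the circles are open in $Z$ and finite in number.

Along such a circle, $DF$ annihilates the tangent. Being symmetric, it multiplies the normal by its positive eigenvalue. Hence, on the boundary of a thin annulus about the circle, $F$ is homotopic to the outer normal. Its degree on that annulus is $0$.

The rest of $Z$ is therefore a compact set carrying degree $-2$. Each of its components is a point or an arc, and so has a neighbourhood that lifts homeomorphically to $A$. In a compact metric space, each component has arbitrarily small neighbourhoods that are both open and closed. We can thus split this set into finitely many disjoint compact pieces, each with a neighbourhood that lifts. One piece carries nonzero degree. A lift of a small neighbourhood of that piece is the required $U$.

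### The case $|\tau|=2$

By (2), the point $\tau/2$ lies in $A$. The symmetry $z\mapsto\tau-z$ gives $F(\tau-q)=-F(q)$, so $\tau/2\in Z$. This is Mazet's solution. Let $Z_0$ be the component of $Z$ that contains it.

Suppose $Z_0$ is not compact. It is bounded and closed in $A$, so it accumulates at a point of $\partial A$. By Proposition 8, that point is a tangency point. But no point of $Z_0$ is isolated, so $DF$ is positive semidefinite along $Z_0$. This contradicts Lemma 9.

So $Z_0$ is compact, and it has an open neighbourhood $U'\Subset A$ whose boundary misses $Z$. The set $U=U'\cap(\tau-U')$ has the same property, contains $\tau/2$, and is symmetric about it. By Borsuk's theorem on odd maps, $\deg(F,U,0)$ is odd, hence nonzero.

This completes the proof of Theorem 1. ∎
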